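# A direct proof that non-cover complexes of graphs are collapsible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Kim and Park proved that the non-cover complex of an $n$-vertex graph $G$ without isolated vertices is $(n-i\gamma(G)-1)$-collapsible. We give a half-page proof from the definition, by listing the faces to collapse. It uses no auxiliary lemma and no outside result. The same collapses give a sharper bound, and a small change gives the known extension to hypergraphs.

## 1. Introduction

Let $G$ be a finite simple graph with vertex set $V$, and let $n=|V|$. A set $W\subseteq V$ is a *non-cover* if $V\setminus W$ contains an edge. The non-covers form a simplicial complex $\mathcal{NC}(G)$.

Write $N(D)$ for the set of vertices with a neighbour in $D$. A set $D$ *dominates* $I$ if $I\subseteq N(D)$. Let $\gamma(G;I)$ be the least size of a set dominating $I$. The *independence domination number* of $G$ is
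$$i\gamma(G)=\max\{\gamma(G;I): I\text{ is an independent set of }G\}.$$

A face of a complex is *free* if it lies in exactly one maximal face. To *collapse* a free face is to delete all faces containing it, itself included. Following Wegner [9], a complex is *$d$-collapsible* if all its faces can be deleted by successively collapsing free faces of size at most $d$.

The following theorem answered a question of Aharoni.

**Theorem 1** (Choi, Kim and Park [1]). *If $G$ has no isolated vertices, then $\mathcal{NC}(G)$ is $(n-i\gamma(G)-1)$-collapsible.*

### Previous work

Kim [3] proved Theorem 1 for chordal graphs. Dao and Schweig [2] proved, in algebraic form, that $\mathcal{NC}(G)$ is $(n-i\gamma(G)-1)$-Leray, and Kim and Kim [4] gave another proof of this by induction. The Leray property is a homological condition, and it is strictly weaker than collapsibility [6].

I know of two proofs of Theorem 1 itself: the original one [1], and its extension to hypergraphs by Santhanam, Shukla and Singh [7]. Both have the following steps.

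1. Invoke the theorem of Matoušek and Tancer [6] (see also Lew [5]) that bounds collapsibility by means of recursively defined *minimal exclusion sequences*.
2. Choose a maximal independent set $I$ attaining $i\gamma(G)$, order the vertices with $I$ last, and derive a lexicographic order on the maximal faces.
3. Prove that certain pairs of faces have the same minimal exclusion sequence, and use this to reduce to faces of a special form.
4. Determine which vertices of $I$ can occur in such a sequence.
5. Count, using the inequality $\gamma(G;I)\le |S|+|I\setminus N(S)|$ for $S\subseteq V\setminus I$.

### What is new

The proof below replaces steps 1–4 by an explicit list of collapses. It rests on one observation. Once the part of a face outside $I$ is fixed, its part inside $I$ is subject to at most one constraint: it must not contain a certain set $B$. Such a family of faces is easy to collapse by hand.

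Splitting the vertices along $I$, treating edges outside $I$ separately, and the inequality in step 5 all come from [1]. Our one-sentence proof of that inequality is essentially the one in [7]. Deleting first all the faces that contain a given set is a standard device; compare Tancer [8].

Section 2 is the complete proof. Section 3 records two by-products, the first of which I have not seen stated before.

## 2. Proof of Theorem 1

Let $k=i\gamma(G)$, and fix an independent set $I$ with $\gamma(G;I)=k$.

We perform one round for each set $A\subseteq V\setminus I$, going from larger sets to smaller ones and breaking ties arbitrarily. Round $A$ will delete exactly the faces of the form $A\cup J$ with $J\subseteq I$, so no face survives all the rounds. When round $A$ begins, the rounds of all proper supersets of $A$ are over. Hence the faces to be deleted are precisely the remaining faces that contain $A$.

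Put $S=V\setminus(I\cup A)$.

**Case 1: $S$ contains an edge.** Then $A\cup I$ is a face, and it contains every face to be deleted. So $A$ is free, and collapsing it completes the round. Choosing one neighbour of each vertex of $I$ shows that $k\le |I|$. Therefore
$$|A|=n-|I|-|S|\le n-k-1.$$

**Case 2: $S$ is independent.** Put $B=I\cap N(S)$. The complement of $A\cup J$ is the union of the independent sets $S$ and $I\setminus J$, so it contains an edge if and only if $I\setminus J$ meets $B$. That is,
$$A\cup J\ \text{ is a face}\iff J\cap B\ \text{ is a proper subset of }B.$$

Collapse the faces $A\cup P$, where $P$ runs through the proper subsets of $B$ from larger to smaller. (If $B=\emptyset$, there is nothing to delete.) When the turn of $P$ comes, the faces $A\cup J$ with $J\cap B\supsetneq P$ are gone, and those with $J\cap B=P$ are untouched. The latter are therefore exactly the remaining faces containing $A\cup P$. One of them, $A\cup P\cup(I\setminus B)$, contains all the others. So $A\cup P$ is free at its turn, and these collapses complete the round.

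Finally, $S$ together with one neighbour of each vertex of $I\setminus B$ dominates $I$. Hence $k\le |S|+|I\setminus B|=n-|A|-|B|$, and
$$|A\cup P|\le |A|+|B|-1\le n-k-1. \qquad\blacksquare$$

**Example.** Let $G$ be the path with edges $12,23,34$, and let $I=\{1,4\}$, so that $n-k-1=1$. The maximal faces of $\mathcal{NC}(G)$ are $\{1,2\}$, $\{3,4\}$ and $\{1,4\}$. Round $\{2,3\}$ has nothing to delete. Rounds $\{2\}$ and $\{3\}$ fall under Case 2 and collapse the vertices $2$ and $3$. Round $\emptyset$ falls under Case 1 and collapses the empty face of the remaining simplex $\{1,4\}$.

## 3. Two by-products

### A sharper bound

For an independent set $I$, let $\kappa(G;I)$ be the least size of an *independent* set $D$ with $I\subseteq D\cup N(D)$.

**Theorem 2.** *For every graph $G$, with or without isolated vertices, and every independent set $I$, the complex $\mathcal{NC}(G)$ is $(n-\kappa(G;I)-1)$-collapsible.*

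*Proof.* Section 2 needs only two facts about $k$: that $k\le|I|$, and that $k\le |S|+|I\setminus N(S)|$ for every independent $S\subseteq V\setminus I$. For $k=\kappa(G;I)$, these follow by taking $D=I$ and $D=S\cup(I\setminus N(S))$ respectively. Both sets are independent. $\blacksquare$

If $G$ has no isolated vertices, then $\kappa(G;I)\ge\gamma(G;I)$, because replacing each vertex of $D\cap I$ by a neighbour turns $D$ into a set dominating $I$. So Theorem 2 contains Theorem 1. It also contains [1, Corollary 3.1], which is the same statement without the requirement that $D$ be independent.

The gain can be arbitrarily large. Take two adjacent vertices $x,y$ and attach $m\ge1$ leaves to each. Then $n=2m+2$ and $i\gamma(G)=2$, so Theorem 1 gives $(2m-1)$-collapsibility. Let $I$ be the set of leaves. An independent set $D$ with $I\subseteq D\cup N(D)$ omits $x$ or $y$, say $x$. It must then contain the $m$ leaves at $x$ and at least one further vertex. Thus $\kappa(G;I)\ge m+1$, and Theorem 2 gives $m$-collapsibility.

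### Hypergraphs

Let $H$ be a hypergraph with nonempty edges on an $n$-element set $V$. A set is *independent* if it contains no edge, and two distinct vertices are *neighbours* if they lie in a common edge. Define $\mathcal{NC}(H)$ and $i\gamma(H)$ as before, requiring as in [7] that a set dominating $I$ be disjoint from $I$.

**Theorem 3** (Santhanam, Shukla and Singh [7]). *If every vertex of $H$ has a neighbour, then $\mathcal{NC}(H)$ is $(n-i\gamma(H)-1)$-collapsible.*

*Proof.* Follow Section 2. Every vertex of $I$ lies in an edge, which is not contained in $I$. So the neighbours chosen there can be taken outside $I$, and both inequalities for $k$ still hold. Case 1 is unchanged.

In Case 2, every edge inside $S\cup I$ meets both $S$ and $I$, so its intersection with $I$ is a nonempty subset of $B$. Hence whether $A\cup J$ is a face depends only on $J\cap B$, and $A\cup B$ is not a face. Let $P$ run, from larger to smaller, through those subsets of $B$ for which $A\cup P$ is a face of $\mathcal{NC}(H)$. They are all proper subsets of $B$, and the rest of Case 2 applies word for word. $\blacksquare$
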